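# Counting list partitions beyond undirected graphs: a dichotomy for full binary constraint problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a *full* binary constraint problem, every pair of variables is constrained by a relation from a fixed language. The main examples are list matrix partitions of graphs, digraphs, and edge-coloured complete graphs. Feder and Hell [SICOMP 2006] proved that list problems of this kind are NP-complete or solvable in quasipolynomial time. For matrix partitions of undirected graphs, Göbel, Goldberg, McQuillan, Richerby, and Yamakami [SICOMP 2015] proved that counting the solutions is either in FP or #P-complete.

We prove such a dichotomy for every full binary list problem, even in the presence of additional constraints of arbitrary arity. In particular, we classify the counting of list matrix partitions of digraphs. The main ingredient is a decomposition theorem. Unless the language encodes independent sets in bipartite graphs in a direct way, every instance splits into polynomially many instances of ordinary constraint problems.

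## 1 Introduction

Many classical graph problems ask for a partition of the vertices in which some adjacencies are forbidden and others are required. Colourings, split partitions, clique cutsets, and skew partitions are all of this form. Feder, Hell, Klein, and Motwani [9] described such problems by a matrix $M\in\{0,1,*\}^{D\times D}$. An *$M$-partition* of a graph or loopless digraph $G$ is a map $f\colon V(G)\to D$ such that, for all distinct $u,v$, we have $M_{f(u)f(v)}\ne 0$ if $uv\in E(G)$, and $M_{f(u)f(v)}\neq 1$ otherwise. In the *list* version, each vertex also has a list of allowed values. For undirected graphs $M$ is symmetric; for digraphs it need not be [10].

These problems resemble constraint satisfaction problems (CSPs), with one difference. In a CSP, a pair of variables may be left unconstrained, whereas here non-edges impose constraints too. This can make a problem much easier than the CSP with the same relations, so the classification theorems for CSPs do not apply directly.

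Feder and Hell [8] called such problems *full*. They proved that the list versions are NP-complete or solvable in quasipolynomial time. Whether "quasipolynomial" can be replaced by "polynomial" is a long-standing question, and even small cases have required new algorithms [6].

More is known about counting. Hell, Hermann, and Nevisi [13] treated small matrices. Göbel, Goldberg, McQuillan, Richerby, and Yamakami [11] then proved that, for every symmetric $M$, counting list $M$-partitions of undirected graphs is in FP or #P-complete. Their algorithm uses sparse–dense partitions and subcube decompositions designed for undirected graphs, where a pair of vertices has only two states. To our knowledge, no such dichotomy was known for digraphs, for more edge colours, or for full binary problems in general.

Let us define the general problem. Fix a finite set $D$, a nonempty set $\Gamma$ of binary relations on $D$ closed under taking converses, and a finite set $\Delta$ of relations on $D$ of arbitrary arities.

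> **#Full$(\Gamma,\Delta)$**
>
> *Input:* A set $V$ of vertices with lists $L(v)\subseteq D$; for all distinct $u,v\in V$, a relation $R_{uv}\in\Gamma$, where $R_{vu}=R_{uv}^{-1}$; and any number of further constraints with relations from $\Delta$.
>
> *Task:* Count the maps $f\colon V\to D$ such that $f(v)\in L(v)$ for all $v$, $(f(u),f(v))\in R_{uv}$ for all distinct $u,v$, and all further constraints hold.

To express digraph partitions, let $E_i=\{(a,b): M_{ab}\in\{i,*\}\}$ for $i\in\{0,1\}$. Then take $\Gamma=\{E_i\cap E_j^{-1}: i,j\in\{0,1\}\}$ and $\Delta=\emptyset$.

**Theorem 1.1.** *For all $\Gamma$ and $\Delta$, the problem #Full$(\Gamma,\Delta)$ is in FP or #P-complete. It is decidable which case holds.*

**Corollary 1.2.** *For every matrix $M\in\{0,1,*\}^{D\times D}$, counting list $M$-partitions of digraphs is in FP or #P-complete.*

Throughout, #P-completeness refers to polynomial-time Turing reductions. We do not settle the decision question of Feder and Hell in general. We answer it only for the languages covered by our decomposition theorem (Corollary 5.3).

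## 2 Overview of our results

We follow the two-stage plan of Göbel et al. [11]. First we shrink the lists until the instance becomes an ordinary CSP, and then we count. The new contribution is a first stage that works for every binary language.

### 2.1 Splitting an instance

Nonempty sets $A,B\subseteq D$ are *compatible* if $A\times B\subseteq R$ for some $R\in\Gamma$. This is symmetric in $A$ and $B$. It says that two vertices with these lists can be left unconstrained. A set is *self-compatible* if it is compatible with itself.

A family of nonempty subsets of $D$ is *compatible* if any two distinct members are compatible and every member with at least two elements is self-compatible. Adding nonempty subsets of members preserves this property.

A *corner* consists of a relation $R\in\Gamma$ and two-element sets $P,Q$, possibly equal, such that $\{P,Q\}$ is a compatible family and $|R\cap(P\times Q)|=3$. A corner lets us encode independent sets in bipartite graphs, and so it makes counting #P-hard. If there is no corner, we call $\Gamma$ *corner-free*.

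A *splitting* of a list function $L$ is a family of list functions $L_1,\dots,L_N$, with $L_i(v)\subseteq L(v)$ for all $i,v$, that has the following property. Every map that respects $L$ and satisfies all the constraints $R_{uv}$ respects exactly one $L_i$. Thus the number of solutions for $L$ is the sum of the numbers for $L_1,\dots,L_N$, whatever the further constraints are.

**Theorem 2.1.** *Let $\Gamma$ be corner-free. Given an instance, we can compute in polynomial time a splitting in which the lists of each member form a compatible family.*

Let us sketch the main step. Suppose that two lists $A,B$ are not compatible. We want to make one of them disappear.

Using corner-freeness, we partition $A$ into *classes*. We go through the vertices with list $A$ and branch on the class of each. This could produce exponentially many branches. However, each vertex $y$ with list $B$ suggests at most one class for each vertex $x$ with list $A$, namely the set of values of $x$ that put no restriction on $y$. We continue a branch only while its choices agree with the majority of the suggestions of some $2|D|-1$ vertices. These vertices determine the branch, so there are only polynomially many such branches.

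When a branch loses this property, we fix the values of vertices with list $B$, one at a time. Fixing such a vertex shrinks the list of every $x$ at which its suggestion was not followed. A list can shrink at most $|D|-1$ times. Hence, if we could fix $2|D|-1$ vertices, their majority would describe the branch after all. So the list $B$ disappears after a constant number of steps.

### 2.2 An explicit criterion

For $\Delta=\emptyset$ the tractable languages have a simple description. A binary relation $C$ is *rectangular* if any two of the sets $C(a)=\{b:(a,b)\in C\}$ are equal or disjoint.

Take sets $D_0,\dots,D_k$ that form a compatible family, where $k\ge1$, and relations $R_1,\dots,R_k\in\Gamma$. Their *composition* consists of the pairs $(a_0,a_k)$ that extend to a sequence $a_0,\dots,a_k$ with $a_i\in D_i$ and $(a_{i-1},a_i)\in R_i$ for all $i$. Following [11], we speak of a *derectangularising sequence* if this composition is not rectangular.

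**Theorem 2.2.** *The problem #Full$(\Gamma,\emptyset)$ is #P-complete if $\Gamma$ has a derectangularising sequence, and is in FP otherwise.*

For undirected graphs this is the criterion of [11], which we thus recover.

As another example, take a complete graph whose edges have $q\ge2$ colours. We count its partitions into labelled, possibly empty cliques, $k_j$ of them of colour $j$ for each $j$, subject to lists. The self-compatible sets are those consisting of parts of a single colour. If some $k_j\geq3$, there is a corner. Otherwise every composition is a product or a bijection. So the problem is in FP if all $k_j\le2$, and #P-complete otherwise.

**Organization of the paper.** Section 3 collects notation and known results. In Section 4 we prove Theorem 2.1. Sections 5 and 6 contain the proofs of Theorems 1.1 and 2.2, respectively. We conclude with open problems in Section 7.

## 3 Preliminaries

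We write $d=|D|$ and $n=|V|$. For a binary relation $R$ and a set $K$, let $R(K)=\bigcup_{a\in K}R(a)$. A list is *maximal* if it is not properly contained in another list of the instance.

**Rectangular relations.** A relation is rectangular if and only if no product of two two-element sets contains exactly three of its pairs. Hence, if $\Gamma$ is corner-free and $A,B$ belong to a compatible family, then $R\cap(A\times B)$ is rectangular for every $R\in\Gamma$.

Suppose a rectangular relation $C\subseteq A\times B$ uses every element of $A$ and of $B$. Then $C=\bigcup_i A_i\times B_i$, where the sets $A_i$ partition $A$ and the sets $B_i$ partition $B$. We call these products the *blocks* of $C$.

**Arc consistency.** A list function $L$ is *arc consistent* if $R_{uv}(a)\cap L(v)\ne\emptyset$ for all distinct $u,v$ and all $a\in L(u)$. We can enforce this in polynomial time by repeatedly deleting offending values, and no solution is lost. If $L$ is arc consistent and $|L(u)|=1$, then $L(u)\times L(v)\subseteq R_{uv}$ for every $v\ne u$.

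**Known results.** For a finite set $\Lambda$ of relations, #CSP$(\Lambda)$ is the problem of counting the assignments that satisfy a given set of constraints with relations from $\Lambda$.

**Theorem 3.1** (Bulatov [1]; Dyer and Richerby [7])**.** *For every finite $\Lambda$, the problem #CSP$(\Lambda)$ is in FP or #P-complete, and it is decidable which case holds.*

**Theorem 3.2** (Bulatov and Dalmau [3])**.** *Suppose a binary relation that is not rectangular can be defined from $\Lambda$ using conjunction and existential quantification. Then #CSP$(\Lambda)$ is #P-complete.*

A family $\mathcal S$ of sets *shatters* a set $W$ if every subset of $W$ has the form $S\cap W$ with $S\in\mathcal S$.

**Lemma 3.3** (Sauer [16]; Shelah [17])**.** *A family of subsets of an $n$-element set that shatters no $h$-element set has at most $(n+1)^h$ members.*

## 4 Splitting an instance into compatible ones

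For $A\subseteq D$, let $H(A)$ be the graph on $A$ whose edges are the self-compatible two-element subsets of $A$. We use two lemmas, depending on whether this graph is connected. A list function *avoids* $A$ if no vertex has the list $A$.

**Lemma 4.1.** *Let $A$ be a list such that $H(A)$ is disconnected. In polynomial time we can compute a splitting whose members all avoid $A$.*

**Lemma 4.2.** *Let $\Gamma$ be corner-free and let $L$ be arc consistent. Let $A,B$ be maximal lists, each with at least two elements, that are not compatible. Assume that $H(B)$ is connected, and that either $A=B$ or $A$ is self-compatible. In polynomial time we can compute a splitting in which every member avoids $A$ or avoids $B$.*

We first derive the theorem from these lemmas.

*Proof of Theorem 2.1.* Enforce arc consistency, and discard the list function if some list becomes empty. If the lists form a compatible family, output the list function.

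Otherwise, two lists, possibly equal, violate the definition of a compatible family. Both have at least two elements, because arc consistency makes a singleton list compatible with the list of every other vertex. Passing to maximal lists that contain them, we obtain maximal lists $A,B$ that have at least two elements and are not compatible. There are two cases.

- Some maximal list with at least two elements is not self-compatible. Take both $A$ and $B$ to be this list. Apply Lemma 4.1 if $H(A)$ is disconnected, and Lemma 4.2 otherwise.
- Every such list is self-compatible. Then $H(B)$ is a complete graph, and we apply Lemma 4.2.

We then recurse on each member of the resulting splitting.

Consider the family of all nonempty subsets of the current lists. Lists only shrink, and each step removes a maximal member of this family. Hence the recursion has depth at most $2^d$, and it takes polynomial time. Splitting the members of a splitting gives a splitting, so the output is as required. ∎

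### 4.1 Proof of Lemma 4.1

This is a variant of the sparse–dense partition argument of Feder et al. [9].

Partition $A$ into nonempty sets $A_0,A_1$ with no edge of $H(A)$ between them. Let $x_1,\dots,x_m$ be the vertices with list $A$, and let $X_i=\{x_1,\dots,x_i\}$.

A subsequence $z_1,\dots,z_{2d^2}$ of $x_1,\dots,x_m$ is *homogeneous* if $R_{z_pz_q}$ is the same relation for all $p<q$. A set $S\subseteq X_i$ is *admissible for $X_i$* if no homogeneous sequence in $X_i$ has all its even-numbered terms in $S$ and all its odd-numbered terms outside $S$.

**Claim 4.1.1.** *If $f$ respects $L$ and satisfies all the constraints $R_{uv}$, then $\{x\in X_m: f(x)\in A_1\}$ is admissible for $X_m$.*

*Proof of Claim.* Suppose that a homogeneous sequence with relation $R$ shows otherwise. The $d^2$ pairs $(f(z_{2p-1}),f(z_{2p}))$ lie in $A_0\times A_1$, which has fewer than $d^2$ elements. So some pair $(a,c)$ occurs twice, and four terms of the sequence receive the values $a,c,a,c$ in this order. It follows that $\{a,c\}\times\{a,c\}\subseteq R$. Thus $ac$ is an edge of $H(A)$, a contradiction. ◁

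By Ramsey's theorem [15], there is a constant $h$, depending only on $d$ and $|\Gamma|$, such that any $h$ vertices of $X_m$ contain a homogeneous sequence. Therefore the sets admissible for $X_i$ shatter no $h$-element set. By Lemma 3.3, there are at most $(n+1)^h$ of them.

Admissibility can be tested in polynomial time. Moreover, if $S$ is admissible for $X_{i+1}$, then $S\cap X_i$ is admissible for $X_i$. We can thus enumerate the admissible sets for $i=0,\dots,m$ in turn.

For each $S$ admissible for $X_m$, give the list $A_1$ to the vertices of $S$ and the list $A_0$ to those of $X_m\setminus S$, and leave the other lists unchanged. By Claim 4.1.1, these list functions form a splitting. Each of them avoids $A$. ∎

### 4.2 Proof of Lemma 4.2

Let $X=\{x_1,\dots,x_m\}$ be the set of vertices with list $A$, and let $Y$ be the set of vertices with list $B$. These sets coincide if $A=B$, and are disjoint otherwise.

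Corner-freeness is used only through the following claim.

**Claim 4.2.1.** *Let $K\subseteq A$ be compatible with $B$. Let $R\in\Gamma$ satisfy $B\subseteq R(K)$ and $K\times B\not\subseteq R$. Then for every $b\in B$ there is $a\in K$ with $(a,b)\notin R$.*

*Proof of Claim.* Call $b\in B$ *free* if $K\times\{b\}\subseteq R$. By assumption, some element of $B$ is not free. Suppose that another one is. Since $H(B)$ is connected, it has an edge $Q=\{b,b'\}$ such that $b'$ is free and $b$ is not.

Choose $a,a'\in K$ with $(a,b)\in R$ and $(a',b)\notin R$, and let $P=\{a,a'\}$. Then $|R\cap(P\times Q)|=3$.

The set $Q$ is self-compatible. The sets $P$ and $Q$ are compatible, because $K$ and $B$ are. Finally, $P$ is self-compatible: either $A$ is self-compatible, or $A=B$ and then $P\times P\subseteq K\times B$. We have found a corner, a contradiction. ◁

**Classes of values.** Let $\Sigma$ consist of the relations $R\in\Gamma$ such that $R(a)\cap B\neq\emptyset$ for all $a\in A$. By arc consistency, $R_{xy}\in\Sigma$ for all distinct $x\in X$ and $y\in Y$. For $R\in\Sigma$, define
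$$K_R=\{a\in A: B\subseteq R(a)\}.$$
Since $A$ and $B$ are not compatible, $K_R\neq A$. If $K_R$ is nonempty, it is compatible with $B$.

**Claim 4.2.2.** *For $R,R'\in\Sigma$, the sets $K_R$ and $K_{R'}$ are equal or disjoint.*

*Proof of Claim.* Otherwise, by symmetry, there are $c\in K_R\cap K_{R'}$ and $a\in K_R\setminus K_{R'}$. The set $K=\{a,c\}$ is compatible with $B$. We have $B\subseteq R'(K)$ because of $c$, and $K\times B\not\subseteq R'$ because of $a$.

As $R'\in\Sigma$, there is $b\in B$ with $(a,b)\in R'$. Also $(c,b)\in R'$. This contradicts Claim 4.2.1. ◁

The *classes* are the nonempty sets $K_R$ with $R\in\Sigma$, together with the singletons of the remaining elements of $A$. They partition $A$ into proper subsets. For distinct $x\in X$ and $y\in Y$, put
$$\varphi(x,y)=K_{R_{xy}}.$$
This set is either a class or empty.

**Branching on classes.** Let $\kappa=(\kappa_1,\dots,\kappa_i)$ be a sequence of classes, where $0\le i\le m$. Let $L_\kappa$ be obtained from $L$ by giving $x_j$ the list $\kappa_j$ for each $j\le i$. Put $Y_i=Y\setminus\{x_1,\dots,x_i\}$.

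A vertex $y\in Y_i$ *disagrees with $\kappa$ at $j$* if $\varphi(x_j,y)\ne\kappa_j$. We call $\kappa$ *supported* if there is a sequence of $2d-1$ vertices of $Y_i$, with repetitions allowed, such that for every $j\le i$ at most $d-1$ of its terms disagree with $\kappa$ at $j$. This can be tested in polynomial time.

**Claim 4.2.3.** *There are at most $n^{2d-1}$ supported sequences of each length.*

*Proof of Claim.* Let $y_1,\dots,y_{2d-1}$ support $\kappa$. Then $\kappa_j$ is the unique set that occurs at least $d$ times among $\varphi(x_j,y_1),\dots,\varphi(x_j,y_{2d-1})$. So these vertices determine $\kappa$. ◁

We build a tree whose root is the empty sequence. A supported sequence of length less than $m$ has one child for each way of appending a class. All other sequences are leaves.

By Claim 4.2.3, the tree has at most $1+dn^{2d}$ nodes. Since the classes partition $A$, the list functions $L_\kappa$ at the leaves form a splitting. At a leaf of length $m$, the function $L_\kappa$ avoids $A$. It remains to deal with the unsupported leaves.

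**Finishing an unsupported branch.** Let $\kappa$ be an unsupported leaf of length $i$. Starting with $L'=L_\kappa$, we run the following branching procedure.

1. For every $y\in Y_i$ and every $j\le i$, replace $L'(y)$ by $L'(y)\cap R_{x_jy}(L'(x_j))$.
2. If no vertex of $Y_i$ has list $B$, output $L'$.
3. Otherwise, *pick* a vertex $y\in Y_i$ with $L'(y)=B$, and create one branch for each $b\in B$. In that branch, set $L'(y)=\{b\}$, replace $L'(x_j)$ by $L'(x_j)\cap R_{yx_j}(b)$ for every $j\le i$, and return to step 1.

The branches in step 3 correspond to the possible values of $y$. All other changes delete only values that violate a constraint. Hence the outputs form a splitting of $L_\kappa$.

Every output avoids $B$. Indeed, the vertices of $Y_i$ do not have list $B$, by step 2. The lists of $x_1,\dots,x_i$ are proper subsets of $A$, so they differ from the maximal list $B$. All other vertices lie outside $Y$ and keep their lists.

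**Claim 4.2.4.** *Along every branch of the procedure, at most $2d-2$ vertices are picked.*

*Proof of Claim.* Suppose that $y$ is picked and disagrees with $\kappa$ at $j$. Let $R=R_{x_jy}$, and let $K\subseteq\kappa_j$ be the list of $x_j$ just before the pick. Since $y$ kept the list $B$ in step 1, we have $B\subseteq R(K)$.

The set $K_R=\varphi(x_j,y)$ is empty or is a class other than $\kappa_j$. Thus no $a\in K$ satisfies $B\subseteq R(a)$. It follows that $|K|\ge2$ and $K\times B\not\subseteq R$. As $\kappa_j$ is not a singleton, it is compatible with $B$, and hence so is $K$.

By Claim 4.2.1, the list of $x_j$ strictly shrinks in step 3, whichever value $b$ is chosen. It remains nonempty, because $b\in R(K)$. Therefore, along one branch, at most $d-1$ picked vertices disagree with $\kappa$ at $j$.

This holds for every $j\le i$. If $2d-1$ vertices were picked, they would support $\kappa$, a contradiction. ◁

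The procedure thus has at most $d^{2d-2}$ outputs and runs in polynomial time. Replacing each unsupported leaf by these outputs gives the required splitting. This completes the proof of Lemma 4.2. ∎

## 5 The dichotomy

We start with languages that have a corner.

**Lemma 5.1.** *If $\Gamma$ has a corner, then #Full$(\Gamma,\Delta)$ is #P-complete.*

*Proof.* Membership in #P is clear. Let $R,P,Q$ form a corner, and let $(a,b)$ be the pair of $P\times Q$ that is missing from $R$. We reduce from counting independent sets in bipartite graphs, which is #P-complete by Provan and Ball [14].

Given a bipartite graph with sides $U$ and $W$, assign the list $P$ to the vertices of $U$ and the list $Q$ to those of $W$. For each edge $uw$ with $u\in U$, set $R_{uw}=R$. For every other pair, choose a relation that contains the product of the two lists. Such a relation exists because $\{P,Q\}$ is compatible.

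The map sending $f$ to $\{u\in U:f(u)=a\}\cup\{w\in W:f(w)=b\}$ is a bijection from solutions to independent sets. ∎

Let $\mathcal L$ be a compatible family closed under nonempty subsets. Define $\Lambda_{\mathcal L}$ to consist of

- the unary relations $A\in\mathcal L$, and
- the relations $R\cap(A_1\times\dots\times A_k)$, where $R\in\Gamma\cup\Delta$ has arity $k$ and $A_1,\dots,A_k\in\mathcal L$.

An instance of #Full$(\Gamma,\Delta)$ with all lists in $\mathcal L$ can be read as an instance of #CSP$(\Lambda_{\mathcal L})$. The converse needs some care, since a CSP instance may put several constraints on the same pair.

**Lemma 5.2.** *Let $\Gamma$ be corner-free. From an instance of #CSP$(\Lambda_{\mathcal L})$ with $s$ solutions, we can compute in polynomial time an integer $e\geq 0$ and an instance of #Full$(\Gamma,\Delta)$ with $s/d^e$ solutions.*

*Proof.* Delete the variables that occur in no constraint, and let $e$ be their number. Give each remaining variable the intersection of the members of $\mathcal L$ that its constraints prescribe for it. With these lists, we can drop the unary constraints from $\mathcal L$ and regard every other constraint as using a relation from $\Gamma$ or $\Delta$.

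Absorb each $\Gamma$-constraint of the form $R(v,v)$ into the list of $v$. Enforce arc consistency for the other $\Gamma$-constraints. If a list becomes empty, return an instance with no solutions. Otherwise all lists belong to $\mathcal L$.

Next, delete each $\Gamma$-constraint whose relation contains the product of the two lists. Variables with singleton lists now occur in no $\Gamma$-constraint. Identify any two of them that have the same list.

Consider a remaining $\Gamma$-constraint $R(u,v)$. The relation $R\cap(L(u)\times L(v))$ is rectangular, uses all elements of both lists, and is not their whole product. It therefore has blocks $A_1\times B_1,\dots,A_t\times B_t$ with $t\ge2$. Choose $a_i\in A_i$ and $b_i\in B_i$ for every $i$.

Introduce new vertices $p$ and $q$ with lists $\{b_1,\dots,b_t\}$ and $\{a_1,\dots,a_t\}$, respectively. Replace $R(u,v)$ by the three constraints
$$R(u,p),\qquad R(q,p),\qquad R(q,v).$$
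If $u$ takes a value in $A_i$, these constraints force $p$ to take $b_i$, force $q$ to take $a_i$, and require $v$ to take a value in $B_i$. Thus the number of solutions does not change.

After all these replacements, every pair carries at most one $\Gamma$-constraint. All lists belong to $\mathcal L$, and no two vertices have the same singleton list. So each pair without a $\Gamma$-constraint can be given a relation of $\Gamma$ that contains the product of its lists. The result is an instance of #Full$(\Gamma,\Delta)$. ∎

*Proof of Theorem 1.1.* If $\Gamma$ has a corner, apply Lemma 5.1. Otherwise, apply Theorem 3.1 to each of the finitely many languages $\Lambda_{\mathcal L}$.

If some #CSP$(\Lambda_{\mathcal L})$ is #P-complete, then so is #Full$(\Gamma,\Delta)$, by Lemma 5.2.

Suppose instead that all these problems are in FP. Given an instance, compute the splitting from Theorem 2.1. Each member is an instance of some #CSP$(\Lambda_{\mathcal L})$. We count the solutions of each member and add the results, in polynomial total time.

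The existence of a corner is decidable, and so is the case distinction in Theorem 3.1. ∎

The same argument applies to deciding whether a solution exists. Every finite-domain CSP is in P or NP-complete, by Bulatov [2] and Zhuk [18]. Using this in place of Theorem 3.1, we obtain the following.

**Corollary 5.3.** *If $\Gamma$ is corner-free, then for every $\Delta$ the decision version of #Full$(\Gamma,\Delta)$ is in P or NP-complete.*

## 6 The explicit criterion

We now let $\Delta=\emptyset$. Compatible instances can be handled by arc consistency, as in Göbel et al. [11]. We include a proof for general languages.

**Lemma 6.1.** *Suppose that $\Gamma$ has no derectangularising sequence. Then the solutions of an instance whose lists form a compatible family can be counted in polynomial time.*

*Proof.* Enforce arc consistency, and return $0$ if a list becomes empty. Call a pair $uv$ *tight* if $L(u)\times L(v)\not\subseteq R_{uv}$. Both vertices of a tight pair have lists with at least two elements.

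The answer is the product of the answers for the components of the graph of tight pairs. A component consisting of one vertex $v$ contributes $|L(v)|$. In any other component, choose a vertex $v_0$. For each $a\in L(v_0)$, recurse on the component with the list of $v_0$ replaced by $\{a\}$, and add the results.

The algorithm is clearly correct. To bound its running time, we show that arc consistency in each recursive call strictly shrinks every list of the component.

Let $v_0,v_1,\dots,v_j$ be a path of tight pairs. Let $C_j$ be the composition of the relations along this path, through the lists $L(v_0),\dots,L(v_j)$, and let $C_0$ be the identity on $L(v_0)$. Each $C_j$ is rectangular by assumption. By arc consistency, it uses all elements of its two end lists. In the call for $a$, the list of $v_j$ is reduced to a subset of $C_j(a)$. So it suffices to prove that $C_j(a)\neq L(v_j)$.

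We use induction on $j$. The case $j=0$ is clear. For $j\geq1$, put
$$R=R_{v_{j-1}v_j}\cap\bigl(L(v_{j-1})\times L(v_j)\bigr).$$
This relation is rectangular and has at least two blocks. This settles the case $j=1$.

Let $j\ge2$ and $S=C_{j-1}(a)$, and suppose that $R(S)=L(v_j)$. By induction there is $c\in L(v_{j-1})\setminus S$. Choose $a'$ with $c\in C_{j-1}(a')$. Rectangularity gives $C_{j-1}(a')\cap S=\emptyset$.

Since $R(S)=L(v_j)$, there are $b,b'\in S$ with $R(b)=R(c)$ and $R(b')\cap R(c)=\emptyset$. Replace the set $L(v_{j-1})$ in the composition by its subset $\{b,b',c\}$. In the new composition, the image of $a$ is $R(c)\cup R(b')$, and the image of $a'$ is $R(c)$. These images intersect and are different. We have found a derectangularising sequence, a contradiction.

Hence the recursion has depth at most $d$. The total number of vertices in all calls grows by a factor of at most $d$ from one level to the next. The running time is therefore polynomial. ∎

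*Proof of Theorem 2.2.* Suppose that $\Gamma$ has no derectangularising sequence. A corner would be such a sequence with $k=1$, so $\Gamma$ is corner-free. Theorem 2.1 and Lemma 6.1 now give a polynomial-time algorithm.

Conversely, suppose that there is a derectangularising sequence through sets $D_0,\dots,D_k$. By Lemma 5.1, we may assume that $\Gamma$ is corner-free. Let $\mathcal L$ consist of the nonempty subsets of the sets $D_i$. The composition is definable from $\Lambda_{\mathcal L}$ using conjunction and existential quantification. Thus #CSP$(\Lambda_{\mathcal L})$ is #P-complete by Theorem 3.2, and Lemma 5.2 completes the proof. ∎

**Remark 6.2.** The algorithm only adds over disjoint cases and multiplies over independent components. It therefore also computes the polynomial $\sum_f\prod_{v}z_{f(v)}$ in the indeterminates $z_a$, $a\in D$. In the tractable cases of Theorem 2.2, we can thus count the partitions with prescribed part sizes in polynomial time.

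## 7 Conclusion

The main remaining problem is the decision dichotomy for languages with a corner. Theorem 2.1 does not extend to them. To see this, let $D=\{a,b,c\}$, let edges forbid only $(a,a)$, and let non-edges forbid only $(c,c)$. The solutions are the pairs consisting of a stable set and a clique disjoint from it. No self-compatible list contains both $a$ and $c$. Hence a splitting into compatible instances gives a family of cuts that separates every such pair. Göös [12] proved that these families must sometimes have superpolynomial size. An algorithm for the remaining cases therefore cannot rely on covering all solutions by polynomially many compatible instances.

Another direction is to raise the arity of the compulsory constraints. Theorem 1.1 allows further constraints of any arity, but the compulsory ones are binary. We believe that this restriction is unnecessary.

**Conjecture 7.1.** *Fix $r\ge3$ and a set $\Gamma$ of $r$-ary relations on a finite domain. Counting the solutions of list instances in which every $r$-set of variables carries a constraint from $\Gamma$ is in FP or #P-complete.*

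This would classify the counting of list partitions of uniform hypergraphs. Our proof does not cover it. In Claim 4.2.1, a single relation containing $K\times B$ shows that $P$ and $Q$ can be left unconstrained. For larger arity, one needs such a relation for every way of mixing copies of $P$ and $Q$.
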